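\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\PP{\mathbb{P}}
\def\bN{\mathbf{N}}\def\bS{\mathbf{S}}\def\bX{\mathbf{X}}\def\bA{\mathbf{A}}
\def\be{\mathbf{e}}\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}

\title{Recurrent Geodesics on Aperiodic Necker Cube Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooper and Javornik asked whether the Necker cube surface can still have recurrent directions when its step sizes are made random or quasi-periodic. We show that it can. For an open range of step sizes, the geodesics of slope one split into closed curves and four foliations of the plane. If the steps are constant, these foliations are linear and their leaves escape. Varying the steps creates points that send a geodesic back along its own path. We deduce almost sure recurrence for stationary step sequences with commensurable values, after almost any small shift of those values. No mixing or Diophantine assumption on the sequences is needed. It follows that slope one is recurrent for generic independent steps and for generic quasi-periodic steps in this range. We also obtain quasi-periodic surfaces that are recurrent in almost every direction.
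\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda_m=\{(i,j,k)\in\ZZ^3:~i+j+k=m\}$. The unit squares with vertices in $\Lambda_{-1}\cup\Lambda_0\cup\Lambda_1$ form the Necker cube surface of \cite{HJ23}. Let $a=(a_i)$, $b=(b_j)$ and $c=(c_k)$ be bi-infinite sequences of positive numbers, the {\em steps}. Stretch the $x$-axis so that $[i,i+1]$ acquires length $a_i$, and treat the $y$- and $z$-axes likewise using $b$ and $c$. The result is a surface $\bN(a,b,c)$ built from rectangles. Six faces meet at each vertex coming from $\Lambda_0$; we call these vertices {\em hubs}. Three faces meet at each of the other vertices, which we call {\em corners}.

The direction of a geodesic is well defined up to rotation by multiples of $90^\circ$, so each direction determines a measure-preserving flow. The direction is {\em recurrent} if almost every orbit comes arbitrarily close to its starting point at arbitrarily large positive and negative times. A {\em diagonal} geodesic is a nonsingular geodesic that meets the edges at $45^\circ$. The diagonal geodesics make up one direction, that of slope one.

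When all steps are equal, almost every direction is recurrent \cite{HJ23}. The proof renormalizes a compact quotient of the surface. Hooper and Javornik ask whether there are any recurrent directions for random or quasi-periodic steps, where no such quotient exists. Random steps are also far from a local form of disorder, since changing one step alters the surface along an infinite strip.

Call the steps {\em admissible} if
$$11<a_i<12,\qquad 9<b_j<10,\qquad 9<c_k<10\qquad\text{for all } i,j,k.$$
We write $b+t$ for the sequence $(b_j+t)$.

\begin{thm}[Recurrence]
\label{thm:main}
Let $a$, $b$ and $c$ be three independent stationary sequences of admissible steps. Suppose that almost surely $a$ is not constant and $b_{j+3}\neq b_j$ for some $j$. Then for Lebesgue almost every $t$ such that $(a,b+t,c-t)$ is almost surely admissible, the following hold almost surely on $\bN(a,b+t,c-t)$.
\begin{enumerate}
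\item Almost every diagonal geodesic has zero asymptotic speed in $\RR^3$.
\item If $a$, $b$ and $c$ take values in $\epsilon\ZZ$ for some $\epsilon>0$, then slope one is recurrent.
\item If two of the three sequences have a fixed period, then slope one is recurrent.
\end{enumerate}
\end{thm}

For example, take $a_i\in\{11.2,11.6\}$ and $b_j,c_k\in\{9.2,9.6\}$. Statement (2) applies whether the values are selected by coin tosses or by Sturmian words with random phases. In (3), the remaining sequence may be any real-valued stationary process satisfying the hypotheses.

Recurrence here is caused by the variation of the steps. For admissible steps with $a$ constant, slope one is never recurrent; see Remark \ref{rem:constant}.

\subsection*{Closed geodesics and flat planes}
Diagonal geodesics cross one another, so the topology of the plane does not seem to constrain them. However, every hub is encircled by a closed diagonal geodesic that survives all small changes of the steps. These curves divide the flow into parts in which no crossings occur. A {\em pole} is a cone point of angle $\pi$.

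\begin{thm}[Four planes]
\label{thm:planes}
Admissible steps determine four half-translation surfaces, each homeomorphic to the plane, with the following properties.
\begin{enumerate}
\item Each diagonal geodesic either closes after going around one hub, or is encoded by a vertical trajectory on one of the four planes.
\item Passing to admissible steps $(a,b+t,c-t)$ applies a horizontal shear by $t$ or $-t$ to each plane.
\item If $a$ is not constant and $b_{j+3}\neq b_j$ for some $j$, then each plane has a pole.
\end{enumerate}
\end{thm}

The encoding is explicit and is given in Section \ref{sect:planes}. The surface $\bN(a,b,c)$ itself has no poles.

\subsection*{Stationary surfaces}
Theorem \ref{thm:planes} reduces Theorem \ref{thm:main} to a statement that has nothing to do with cubes. The terms in it are defined in Section \ref{sect:background}.

\begin{thm}
\label{thm:stationary}
Let $\bS$ be a stationary half-translation surface that almost surely has a pole. Then in almost every direction, almost surely, almost every trajectory has zero speed. Moreover, almost every direction is almost surely recurrent if either
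\begin{enumerate}
\item $\bS$ is square-tiled, or
\item $\bS$ is homeomorphic to the plane and is periodic in one direction.
\end{enumerate}
\end{thm}

\subsection*{Generic step sizes}
We say that steps are {\em quasi-periodic}, with profiles $A,B,C:\RR/\ZZ\to(0,\infty)$ and frequencies $\alpha,\beta,\gamma\in\RR/\ZZ$, if
$$a_i=A(x+i\alpha),\qquad b_j=B(y+j\beta),\qquad c_k=C(z+k\gamma),$$
where the phases $x,y,z$ are independent and uniform. A property is {\em generic} if it holds on a dense $G_\delta$ set. We use the weak topology on measures and the uniform topology on profiles.

\begin{thm}
\label{thm:generic}
Let $I_1\subset(11,12)$ and $I_2,I_3\subset(9,10)$ be nondegenerate compact intervals.
\begin{enumerate}
\item For generic probability measures on $I_1$, $I_2$ and $I_3$, slope one is almost surely recurrent when all steps are drawn independently from these measures.
\item Fix any three irrational frequencies. For generic continuous profiles with values in $I_1$, $I_2$ and $I_3$, slope one is almost surely recurrent.
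\item For a generic choice of three frequencies together with three even continuous profiles with values in $(1,2)$, almost every direction is almost surely recurrent.
\end{enumerate}
\end{thm}

\subsection{Related work}
Most recurrence theorems for flat surfaces that extend in two dimensions assume periodicity. Besides \cite{HJ23}, they include the results on periodic wind-tree models in \cite{HLT11,AH20,FH18}, which rely on cylinders that lift to the infinite cover. Lemma \ref{lem:symmetric} below, used only for Theorem \ref{thm:generic}(3), is an instance of their method. Berk and Lanneau \cite{BL26} recently proved ergodicity for generic abelian covers of compact half-translation surfaces with at least two poles. Without periodicity, recurrence is known for Baire typical wind-tree models \cite{Tro10} and for random staircases \cite{Tro12}, which extend in one dimension. See \cite{DHV24} for a discussion of random models. The category argument for Theorem \ref{thm:generic} is of the kind used in \cite{Tro10}.

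Several ideas in our proofs have earlier sources. Closed orbits that persist under deformation are familiar from polygonal billiards \cite{VGS92}. Hauge and Cohen \cite{HC69} saw that reflectors, which make a particle retrace its path, change the long-time behavior of the wind-tree model. The folds in our planes resemble the flat models of Eaton lenses in \cite{FS14}. Lemma \ref{lem:rigidity} is a version of the theorem of Kerckhoff, Masur and Smillie \cite{KMS86}. Its strategy, in which an energy identity forces the transverse derivative of an invariant function to vanish, is to our knowledge due to the work on irrational triangles \cite{OAI26}, and the identity \eqref{eq:commute} goes back to Forni \cite{For97}. We claim no novelty for that lemma, and prove it because we need it for noncompact surfaces.

\subsection{Future work and related ideas}
Our answer to the question in \cite{HJ23} is not a classification. We do not prove recurrence when all three sequences have prescribed continuous distributions, or when the three have the same distribution. The unbounded quasi-periodic example pictured in \cite{HJ23} is also outside our range. For independent steps we know nothing about slopes other than one.

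It would be interesting to know whether every stationary half-translation plane with a pole is recurrent in almost every direction. If so, the extra hypotheses in statements (2) and (3) of Theorem \ref{thm:main} could be dropped.

\section{Background on stationary surfaces}
\label{sect:background}

\subsection{Half-translation surfaces}
A {\em half-translation surface} $\bS$ is a complete connected Euclidean cone surface whose transition maps have the form $z\mapsto\pm z+z_0$. It is {\em square-tiled} if it is glued edge to edge from axis-parallel unit squares and all its singularities are vertices.

Let $\hat\bS$ be the set of regular points of $\bS$ together with a choice of upward direction. This double cover has a translation structure, and it is connected if $\bS$ has a pole. On $\hat\bS$ we write $R_s$ for the horizontal flow and $F^t_s$ for the flow of the vector field
$$X_t=t\,\partial_x+\partial_y.$$
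These flows preserve area and are defined for all time almost everywhere.

\subsection{Escape and recurrence}
A point {\em escapes} if its forward orbit is defined for all time and eventually stays outside each bounded set. In all our surfaces, bounded sets have finite area. We use the following standard fact throughout.

\begin{prop}
\label{prop:hopf}
If the escaping points of a directional flow have measure zero, then the flow is recurrent.
\end{prop}
\begin{proof}
Almost every point in the dissipative part of the time-one map visits a given set of finite measure only finitely often, and therefore escapes. So the time-one map is conservative, and the Poincar\'e recurrence theorem applies to it and to its inverse.
\end{proof}

We also use Atkinson's theorem \cite{Atk76}: over an ergodic probability-preserving map, the Birkhoff sums of an integrable integer-valued function of mean zero vanish infinitely often at almost every point.

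\subsection{Stationarity}
Let $\ZZ^2$ act on a standard probability space $(\Omega,\PP)$, preserving $\PP$. A {\em stationary half-translation surface} is a measurable family $\bS_\omega$ of half-translation surfaces, together with a measurable {\em position} function $n:\bS_\omega\to\ZZ^2$ and isomorphisms $\theta_g:\bS_\omega\to\bS_{g\omega}$ that form a $\ZZ^2$-action, such that:
\begin{itemize}
\item $n\circ\theta_g=n-g$;
\item the level sets of $n$ have uniformly bounded diameter, area, and total cone angle at singularities;
\item $|n(p)-n(q)|$ is uniformly bounded when $p$ and $q$ are within distance one.
\end{itemize}
The surface is {\em periodic in one direction} if some $g\neq0$ acts trivially on $\Omega$. A trajectory has {\em zero speed} if $n(F^t_sp)=o(s)$.

Let $Z$ be the quotient of $\{(\omega,p):~p\in\hat\bS_\omega\}$ by $\ZZ^2$. We identify it with the subset where $n(p)=0$, and give it the finite measure $\mu=\PP\otimes\mathrm{area}$. The flows $R$ and $F^t$ descend to $Z$ and preserve $\mu$.

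Suppose that a subset of $\hat\bS_\omega$ is assigned equivariantly to each singularity. Cutting these sets along the level sets of $n$ and translating the pieces shows that the $\mu$-measure of their union is at most the expected total area of the sets assigned to singularities in $\{n=0\}$. Equality holds if the sets are disjoint.

\section{Diagonal geodesics and honeycombs}

\subsection{Closed geodesics}

\begin{prop}
\label{prop:hexagon}
If all steps lie in $(1,2)$, then every hub $P$ is encircled by a closed diagonal geodesic.
\end{prop}
\begin{proof}
For each of the six corners $u$ adjacent to $P$, mark the points at distance $2-|Pu|$ from $u$ on the two edges at $u$ other than $Pu$. These twelve points exist because $0<2-|Pu|<1$. Join them in cyclic order. In a face at $P$, with coordinates along the two edges from $P$, the resulting segment lies on the line $x+y=2$. In the third face at $u$, the segment cuts off an isosceles right triangle. So consecutive segments continue each other.
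\end{proof}

After rescaling, this applies to admissible steps. From now until the end of Section \ref{sect:planes}, the steps are admissible. In particular, each step exceeds $9$, and any two differ by less than $3$.

\subsection{Offsets}
Orient $\bN(a,b,c)$ so that $(\be_x,\be_y)$, $(\be_y,\be_z)$ and $(\be_z,\be_x)$ are positive bases of the three types of faces. Each face has one diagonal joining two corners and one joining two hubs.

Consider a {\em crossing} of a face by a diagonal geodesic. There is a unique orientation-preserving identification of the face with a rectangle $[0,\ell]\times[0,\ell']$ in which the geodesic moves in the direction $(1,1)$. We say that the crossing {\em follows} the diagonal from $u=(0,0)$ to $u'=(\ell,\ell')$. It is a {\em corner crossing} or a {\em hub crossing} according to the kind of vertex $u$ is. If it lies on the line $x-y=d$, its {\em initial offset} is $d$ and its {\em final offset} is
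$$d'=d+w,\qquad\text{where } w=\ell'-\ell.$$
We call $w$ the {\em weight} of the diagonal. It does not depend on the direction of travel. The crossing begins on an edge at $u$, at distance $|d|$ from $u$, and ends on an edge at $u'$, at distance $|d'|$ from $u'$. A positive offset means that the vertex is passed on the geodesic's left.

The crossing is a {\em switch} if $dd'<0$, that is, if it joins opposite sides of the face. In that case $|d|$ and $|d'|$ are less than $|w|<3$.

Let $e$ be the edge on which the crossing ends. The geodesic is heading toward $u'$, so it is heading away from the other endpoint of $e$. Hence corner crossings and hub crossings alternate, and
\begin{equation}
\label{eq:edge}
|\text{final offset}|+|\text{next initial offset}|=|e|>9.
\end{equation}

If the next crossing is not a switch, it cuts off an isosceles triangle at $u'$. The crossing after that then follows a diagonal starting at $u'$, with initial offset $d'$. Its face is two steps counterclockwise around $u'$ from the original face if $d'>0$, and two steps clockwise if $d'<0$. We call these a {\em positive turn} and a {\em negative turn}.

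\subsection{Four honeycombs}
Project the unstretched surface along $(1,1,1)$ to the rhombille tiling. The corner diagonals form a honeycomb graph whose hexagons are centered at the hubs. This is the {\em corner honeycomb}.

The hub diagonals form a triangular lattice, whose vertices $(i,j,k)$ are properly colored by $j-k \bmod 3$. Deleting one color leaves a honeycomb whose hexagons are centered at the deleted hubs. This gives three {\em hub honeycombs}, which partition the hub diagonals. At each of its vertices, a hub honeycomb uses every second face.

In each of the four honeycombs, a turn leads from an edge to an adjacent edge of the same honeycomb, and a sequence of turns of one sign goes around a hexagon.

Counterclockwise around a corner, the faces have types $xy$, $yz$, $zx$. Counterclockwise around a hub, the edges point along $\be_x,-\be_z,\be_y,-\be_x,\be_z,-\be_y$, so the faces have types $zx$, $yz$, $xy$, repeated twice. Writing $a,b,c$ for the side lengths of a face, we obtain the following table.
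$$
\begin{array}{l|ccc|c}
 & w(yz) & w(xy) & w(zx) & \text{positive turns}\\ \hline
\text{corner honeycomb} & c-b & b-a & a-c & yz\to xy\to zx\to yz\\
\text{hub honeycombs} & b-c & a-b & c-a & yz\to zx\to xy\to yz
\end{array}
$$

Let $a_\pm$, $b_\pm$, $c_\pm$ be the lengths of the edges leaving a hub $P$ along $\pm\be_x$, $\pm\be_y$, $\pm\be_z$. The corner hexagon centered at $P$ runs through the six faces at $P$. Its weights in cyclic order are
\begin{equation}
\label{eq:corner hexagon}
a_+-c_-,\quad c_--b_+,\quad b_+-a_-,\quad a_--c_+,\quad c_+-b_-,\quad b_--a_+.
\end{equation}
The hub hexagon centered at $P$ runs through the third face at each neighbor of $P$. Its weights in cyclic order are
\begin{equation}
\label{eq:hub hexagon}
c_+-a_+,\quad b_--c_-,\quad a_+-b_+,\quad c_--a_-,\quad b_+-c_+,\quad a_--b_-.
\end{equation}
Both lists sum to zero, whatever the steps are.

A {\em walk} in a honeycomb is a bi-infinite edge path with a nonzero offset at each vertex. The offset increases by $w$ along an edge of weight $w$, and the sign of each turn is the sign of the offset there. Reversing a walk and negating its offsets gives another walk.

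\begin{prop}
\label{prop:separation}
No diagonal geodesic has both a corner switch and a hub switch. A diagonal geodesic with no switch closes after going around one hub. For any other diagonal geodesic, the crossings of the kind that includes a switch form a walk in one honeycomb, and the offset of this walk changes sign.
\end{prop}
\begin{proof}
Suppose both kinds of switch occur. Choose one of each kind with no switch between them. After reversing time if necessary, the corner switch comes first. Its final offset has absolute value less than $3$. Until the hub switch, the corner crossings that follow have offsets of one sign, so they follow consecutive edges of a hexagon. By \eqref{eq:corner hexagon}, a sum of consecutive weights is a difference of two steps. So all their offsets have absolute value less than $6$. The initial offset of the hub switch has absolute value less than $3$, which contradicts \eqref{eq:edge}.

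If no crossing of one kind is a switch, then the crossings of the other kind form a walk, by the turning rule. If there is no switch at all, the corner crossings go around one hexagon. Their offset returns to its initial value because the weights sum to zero.
\end{proof}

\section{The four half-translation planes}
\label{sect:planes}

Fix one honeycomb. Call its edges of type $yz$ {\em rungs}. The other edges form disjoint bi-infinite paths, which we call {\em zigzags}. By the table and admissibility, the weights along a zigzag alternate in sign and satisfy $1<|w|<3$. In every honeycomb, positive turns follow the cycle
$$\text{rung}\to\text{negative edge}\to\text{positive edge}\to\text{rung}.$$

\subsection{Strips}
At a vertex $v$, let $-\lambda(v)$ and $\rho(v)$ be the weights of the negative edge and the positive edge. The {\em window} of $v$ is the interval $(-\rho(v),\lambda(v))$ of offsets for walks arriving at $v$ along its rung. For walks leaving $v$ along its rung, the same window is described by the offsets in $(-\lambda(v),\rho(v))$. Each window has length greater than $2$.

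Suppose that a walk arrives at $v$ along the rung with offset $d>0$. It takes the negative edge to a vertex $v'$, and there are two cases.
\begin{enumerate}
\item[(I)] If $d<\lambda(v)$, it leaves along the rung at $v'$ with offset $d-\lambda(v)$. This is in the window of $v'$.
\item[(II)] If $d=\lambda(v)+e$ with $e>0$, it continues along the positive edge to a vertex $v''$. It leaves along the rung there with offset $\rho(v'')+e$. So it arrives and leaves at the same distance $e$ above a window.
\end{enumerate}
The case $d<0$ is symmetric.

Number the vertices of a zigzag as $v_n$, so that the edge $v_nv_{n+1}$ is negative when $n$ is even. Choose $p_n\in\RR$ with $p_0=0$ and $p_{n+1}-p_n=|w(v_nv_{n+1})|$. To this zigzag we associate a strip $\RR\times[0,1]$. We identify the window of $v_n$ with the interval $(p_{n-1},p_{n+1})$, on the bottom of the strip if $n$ is even and on the top if $n$ is odd. Offsets are measured from $p_n$, to the right of the direction of travel. The windows tile both sides of the strip, and a passage of type (I) is exactly a vertical segment across it.

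\subsection{Gluings and folds}
Consider a rung of weight $w$, traveled from $v$ to $v'$. In terms of the offset on arrival at $v'$, the windows of $v$ and $v'$ are
$$\big(w-\lambda(v),\,w+\rho(v)\big)\qquad\text{and}\qquad\big(-\rho(v'),\,\lambda(v')\big).$$
Their upper ends differ by
$$m=\rho(v)+w-\lambda(v').$$
This is the sum of the weights of the rung and its two neighbors in the hexagon $H$ traced by positive turns. The rungs are the second and fifth entries of \eqref{eq:corner hexagon} and \eqref{eq:hub hexagon}, so
\begin{equation}
\label{eq:margin}
m=\begin{cases}
\pm(a_+-a_-) & \text{in the corner honeycomb,}\\
\pm\big((c_+-c_-)-(b_+-b_-)\big) & \text{in a hub honeycomb.}
\end{cases}
\end{equation}
Thus $|m|<2$. The same holds for the lower ends, using the hexagon on the other side of the rung. Since both windows are longer than $2$, they overlap. We glue the two strips along the overlap.

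It remains to treat the ends of windows that stick out. Continue around $H$ by positive turns, and let its second rung be traveled from $v''$ to $v'''$. The weights of $H$ sum to zero, so the corresponding difference for this rung is $-m$. After exchanging the two rungs if necessary, assume $m\geq 0$.

Let a walk leave $v$ with offset $\rho(v)-s$, where $0<s<m$. It reaches $v'$ at distance $m-s$ above the window. By (II), it leaves $v''$ at distance $m-s$ above the window. It therefore reaches $v'''$ with offset
$$\lambda(v''')-m+(m-s)=\lambda(v''')-s,$$
which is in the window. The windows of $v$ and $v'''$ are adjacent on one side of a strip. The walk has left at distance $s$ from their common endpoint and come back at distance $s$ on the other side. Accordingly, we fold the segment of length $2m$ centered at that endpoint onto itself. If $m>0$, this creates a pole and a point of cone angle $3\pi$.

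Let $\bS$ be the surface obtained from all the strips by these gluings and folds. Offsets are always measured to the right of the direction of travel, so the identifications preserve orientation and $\bS$ is a half-translation surface. Along each pair of adjacent strips we have folded a locally finite family of disjoint segments and then glued the remaining lines in order. So $\bS$ is homeomorphic to the plane. By construction, a walk that meets a window traces out a vertical trajectory on $\bS$, and each crossing of a strip accounts for between two and five edges of the walk.

\begin{proof}[Proof of Theorem \ref{thm:planes}]
Consider a walk that meets no window, and suppose it arrives at some vertex above the window. By (II), it leaves along the next rung above the window. The two windows of that rung overlap, so it arrives above the window at the other end as well. The same reasoning applies to walks below a window, and in backward time. So the offset of such a walk never changes sign. Statement (1) now follows from Proposition \ref{prop:separation}.

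For (2), replace $(b,c)$ by $(b+t,c-t)$. In the corner honeycomb, each $\lambda(v)$ decreases by $t$ and each $\rho(v)$ increases by $t$. So $p_n$ is unchanged for even $n$ and decreases by $t$ for odd $n$. Hence the top windows stay fixed, and the bottom windows all move by $-t$. The gluings and folds are determined, relative to the ends of the windows, by the numbers \eqref{eq:margin}, which do not change. Therefore the map
$$(x,y)\mapsto(x-t+ty,\;y)$$
on each strip carries the old surface to the new one. In a hub honeycomb the same holds with $-t$ in place of $t$.

For (3), by \eqref{eq:margin} the corner plane has a pole unless $a$ is constant. Suppose the hub honeycomb with hexagons of color $r$ gives no pole. Then $b_j-b_{j-1}=c_k-c_{k-1}$ whenever $j-k\equiv r \pmod 3$. So the differences of $b$ have period three, and $b_{j+3}-b_j$ is constant. This constant is zero because $b$ is bounded.
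\end{proof}

\begin{remark}
\label{rem:constant}
If $a$ is constant, the corner plane has no folds, so its vertical trajectories cross the strips one after another. Every geodesic with a corner switch then escapes at positive speed. These geodesics have positive measure, so slope one is not recurrent.
\end{remark}

\section{Dynamical results}

\subsection{Invariant functions}
Let $\bS$ be a stationary half-translation surface. In this subsection, norms and inner products are those of $L^2(Z,\mu)$, and $C$ denotes constants that depend only on $\bS$.

Call a bounded measurable function on $Z$ {\em regular} if it is uniformly Lipschitz along the surfaces and vanishes within some fixed distance of the singularities. For regular $f$ and $g$,
\begin{equation}
\label{eq:commute}
\langle\partial_xf,\partial_yg\rangle=\langle\partial_yf,\partial_xg\rangle.
\end{equation}
To see this, let $U_h$ and $V_h$ be the unitary operators of the horizontal and vertical flows. For small $h$ we have $U_hV_{-h}f=V_{-h}U_hf$, since the flows commute away from the singularities and both sides vanish near them. Hence
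$$\big\langle(U_h-1)f,(V_h-1)g\big\rangle=\big\langle(V_{-h}-1)f,(U_{-h}-1)g\big\rangle.$$
Now divide by $h^2$ and let $h\to0$.

\begin{lemma}
\label{lem:rigidity}
Let $J$ be a bounded interval and let $(t,p)\mapsto u_t(p)$ be a bounded real measurable function on $J\times Z$, with $u_t$ invariant under $F^t$. Then for almost every $t$, almost surely, $u_t$ is almost everywhere constant on each component of $\hat\bS_\omega$.
\end{lemma}
\begin{proof}
Assume $|u|\leq1$, and fix $\eta>0$. We first find $T\geq1$ and a measurable family of uniformly regular functions $f_t$ such that
\begin{equation}
\label{eq:approx}
\int_J\Big(\|f_t-u_t\|^2+T^2\|X_tf_t\|^2+T^{-2}\|\partial_xf_t\|^2\Big)\,dt\leq\eta^2.
\end{equation}

Given $t$ and $T$, use the flat metric in which $TX_t$ and $T^{-1}\partial_x$ are orthonormal. It has the original area form. Let $\nabla$ be its gradient and let $D$ be the distance to the singular set. A point with $D\leq s$ lies on a segment of length at most $s$ from a singularity. So $\mu\{D\leq s\}\leq Cs^2$, with $C$ independent of $t$ and $T$.

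For $0<r<\frac12$, let $\chi$ equal $0$ where $D\leq r^2$, equal $1$ where $D\geq r$, and equal $\log(D/r^2)/\log(1/r)$ in between. The measure bound gives
$$\|1-\chi\|^2\leq Cr^2\qquad\text{and}\qquad\|\nabla\chi\|^2\leq C/\log(1/r).$$

Let $\delta=r^2/4$. Choose a smooth probability density $k$ on the disk of radius $\delta$ with $\int|\nabla k|\leq C/\delta$. Where $D(p)>2\delta$, set
$$\bar u_t(p)=\int u_t(p+z)\,k(z)\,dz,$$
with $z=(z_1,z_2)$ written in our orthonormal frame. Invariance gives $u_t(p+z)=u_t(R_{z_2/T}\,p)$ for almost every such $p$. Put
$$M_t(h)=\sup_{|s|\leq h}\|u_t\circ R_s-u_t\|.$$
Since $\int k=1$ and $\int\nabla k=0$, the norms of $\bar u_t-u_t$ and $\nabla\bar u_t$ on $\{D>2\delta\}$ are at most $M_t(\delta/T)$ and $CM_t(\delta/T)/\delta$. The function $f_t=\chi\bar u_t$ is regular, and the integrand in \eqref{eq:approx} is at most
$$C/\log(1/r)+C\delta^{-2}M_t(\delta/T)^2.$$
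Choose $r$ small and then $T$ large. The functions $M_t$ are uniformly bounded and $M_t(h)\to0$ as $h\to0$, so dominated convergence gives \eqref{eq:approx}.

Let $I\subset J$ be an interval. For $t\in I$ set $G_t=\partial_xf_t$ and $E_t=X_tf_t$, and set both to zero for other $t$. By \eqref{eq:commute},
$$(t-s)\langle G_t,G_s\rangle=\langle E_t,G_s\rangle-\langle G_t,E_s\rangle.$$
Divide by $t-s$ and integrate over $|t-s|>h$. Letting $h\to0$, we get
$$\Big\|\int G_t\,dt\Big\|^2=\lim_{h\to0}\,2\int\Big\langle E_t,\int_{|t-s|>h}\frac{G_s}{t-s}\,ds\Big\rangle\,dt.$$
By Plancherel's theorem, the truncated Hilbert transforms are uniformly bounded on square-integrable functions with values in a Hilbert space. So by \eqref{eq:approx} the right side is at most $C(\eta/T)(T\eta)=C\eta^2$.

It follows that $R_s$ moves $\int_If_t\,dt$ by at most $C|s|\eta$ in norm. Letting $\eta\to0$ shows that $\int_Iu_t\,dt$ is $R$-invariant. This holds for all $I$, so $u_t$ is $R$-invariant for almost every $t$. A function invariant under both $R$ and $F^t$ is almost everywhere constant in each small parallelogram, and hence on each component.
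\end{proof}

\subsection{Recurrence on stationary surfaces}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
The surface $\hat\bS_\omega$ is almost surely connected, because $\bS_\omega$ has a pole.

\medskip\noindent{\em Zero speed.} The function $n\circ F^t_1-n$ descends to $Z$ and is bounded, uniformly for $t$ in a bounded interval. Its Birkhoff average $u_t=\lim_{s\to\infty} n\circ F^t_s/s$ is invariant under $F^t$. By Lemma \ref{lem:rigidity}, for almost every $t$ it is almost surely constant on $\hat\bS_\omega$. Reversing the upward direction reverses time. Forward and backward averages agree almost everywhere, so this changes the sign of $u_t$. Hence $u_t=0$.

\medskip\noindent{\em Case (1).} Apply Lemma \ref{lem:rigidity} to the indicator function of the escaping set. For almost every $t$, almost surely, this set is null or conull in $\hat\bS_\omega$. Fix such an irrational $t$, and suppose the set is conull with positive probability. By restricting to that invariant event, we may assume that almost every point of $Z$ escapes.

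Let $q$ be the denominator of a continued fraction convergent of $t$. For $0<|j|<q$, the distance from $jt$ to $\ZZ$ exceeds $\frac1{2q}$. So the parallelogram
$$\Pi_q=\Big\{(x,0)+s(t,1):~|x|<\tfrac1{4q},~|s|<\tfrac q2\Big\}$$
embeds in $\RR^2/\ZZ^2$. The completion of $\hat\bS_\omega$ covers this torus, branched only over the origin. Above each pole it has one point, of angle $2\pi$. So $\Pi_q$ has a lift centered at each pole, and these lifts are disjoint. The points of a lift with coordinates $(x,s)$ and $(-x,-s)$ have the same image in $\bS_\omega$.

Let $W_q\subset Z$ consist of the points of these lifts with $s<-q/4$. Each pole contributes area $\frac18$, so $\mu(W_q)$ is a positive number independent of $q$. After time $2|s|>q/2$, the point $(x,s)$ of $W_q$ reaches $(x,-s)$. In $\bS_\omega$ this is the same as $(-x,s)$, which is within $\frac1{2q}$ of the starting point. So a point that lies in infinitely many $W_q$ does not escape. Such points have positive measure because $\mu$ is finite. This is a contradiction, and Proposition \ref{prop:hopf} gives recurrence.

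\medskip\noindent{\em Case (2).} Let $g\neq0$ act trivially on $\Omega$. Then $\theta_g$ is an orientation-preserving automorphism of the plane $\bS_\omega$, and it generates a free and proper action. The quotient $\bA_\omega$ is an annulus. The integer-valued function $g\wedge n$ descends to $\bA_\omega$, where its level sets are bounded.

For almost every $t$, zero speed says that the increment of $g\wedge n$ under $F^t_1$ has mean zero on almost every ergodic component of $Z$. By Atkinson's theorem, almost every orbit returns to its initial level set infinitely often. So the flow on $\bA_\omega$ is almost surely recurrent. Closed trajectories on $\bA_\omega$ occur in only countably many directions, since the direction is determined by a homotopy class in the complement of the singularities. By Fubini's theorem we may assume that there are almost surely none in the direction $(t,1)$.

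Take a nonsingular recurrent trajectory on $\bA_\omega$, starting at $p$. It never visits a point twice. Indeed, with equal velocities it would be closed, and with opposite velocities it would have to reverse direction halfway between the visits.

Let $I_j$ be horizontal segments centered at $p$ and shrinking to $p$. Let $s_j$ be the time of first return to $I_j$, from either side. Then $s_j\to\infty$. The trajectory up to time $s_j$, closed up along $I_j$, is a simple closed curve in an annulus. So its winding number is $0$ or $\pm1$. The lifted trajectory starting at $\tilde p\in\bS_\omega$ is therefore, at time $s_j$, close to one of the three points $\tilde p$, $\theta_g\tilde p$ and $\theta_{-g}\tilde p$. It does not escape, and Proposition \ref{prop:hopf} gives recurrence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $3\Lambda_0\cong\ZZ^2$ acts on triples $(a,b,c)$ by shifting the three sequences. It preserves their joint law and each of the four honeycombs. Each plane is a union of rectangles $[p_n,p_{n+1}]\times[0,1]$, one for each zigzag edge. Choose a finite fundamental domain for the action on these edges, and let the position of a point record the translate containing its edge. Windows and folds have bounded length, and the rectangles have width between $1$ and $3$. So each plane is a stationary half-translation surface. It almost surely has a pole, by Theorem \ref{thm:planes}(3).

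If all steps lie in $\epsilon\ZZ$, then so do all the weights and all the numbers $p_n$. The planes are then square-tiled after a horizontal rescaling. If two sequences are periodic, say $b$ and $c$ with common period $L$, then $(0,3L,-3L)$ acts trivially. The planes are then periodic in one direction. So Theorem \ref{thm:stationary} applies in each case.

By Theorem \ref{thm:planes}, a diagonal geodesic on $\bN(a,b+t,c-t)$ that is not closed is encoded by a trajectory in the direction $(\pm t,1)$ on one of the planes of $(a,b,c)$. Offsets measure transverse length in both flows, up to a constant factor, so a null set of trajectories encodes a null set of geodesics. Times along the two are comparable, and the position of the trajectory determines the face containing the geodesic up to a bounded error. Hence zero speed and failure to escape both pass from the trajectory to the geodesic. This proves (1), and (2) and (3) follow from Proposition \ref{prop:hopf}.
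\end{proof}

\subsection{Generic steps}
For the last statement of Theorem \ref{thm:generic} we need a supply of periodic examples.

\begin{lemma}
\label{lem:symmetric}
Let $a$, $b$ and $c$ be periodic with rational values in $(1,2)$. If $\bN(a,b,c)$ is symmetric under the point reflection $\iota$ in some hub, then almost every direction is recurrent.
\end{lemma}
\begin{proof}
Let $\hat\bN$ be the minimal translation cover. Its straight-line flows are conjugate to the directional geodesic flows, and the orientation-preserving symmetries of the surface act on it by translation automorphisms \cite[\S2 and \S8.1]{HJ23}. These symmetries include $\iota$. The quotient $\bX$ of $\hat\bN$ by the lattice of periods is compact and connected, and it is square-tiled up to scale. The map $\iota$ induces an involution $\bar\iota$ of $\bX$.

The geodesic of Proposition \ref{prop:hexagon} around the center of symmetry is advanced half a period by $\iota$. So $\bX$ has a cylinder in which each closed trajectory is advanced half a period by $\bar\iota$. Any such cylinder lifts to cylinders of the same circumference in $\hat\bN$. Indeed, half of a lifted trajectory joins a point to its image under a point reflection, and a point reflection is an involution.

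The Veech group of $\bX$ is a lattice \cite{GJ00}, and $\bX$ has finitely many translation automorphisms. So the derivatives of the affine maps that commute with $\bar\iota$ also form a lattice. These maps carry our cylinder to others of the same kind and the same area. The geodesic flow on the corresponding hyperbolic surface is ergodic, so almost every ray goes arbitrarily far into each cusp. As in \cite[\S8.2]{HJ23}, it follows that for almost every unit vector $\bu$ there are such cylinders with holonomies $\bv_j$ satisfying
$$|\bv_j|\to\infty\qquad\text{and}\qquad|\bv_j|\,|\bu\wedge\bv_j|\to0.$$
Outside a part of area at most $|\bv_j|\,|\bu\wedge\bv_j|$, the points of the $j$-th cylinder return in $\hat\bN$ to within $|\bu\wedge\bv_j|$ of themselves at time $|\bu\cdot\bv_j|$. So the points whose lifts do not escape form an invariant subset of $\bX$ of positive measure. For almost every $\bu$ the flow on $\bX$ is ergodic \cite{KMS86}, and this set has full measure.
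\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix one face of each of the three types. For given steps, consider the crossings of these faces: the diagonal ones for (1) and (2), and those in all directions for (3). Let $h_n$ be the proportion of them, in transverse measure, after which the geodesic returns to the same face within $n$ crossings.

The function $h_n$ depends continuously on finitely many steps. Indeed, in a given direction, each of the finitely many itineraries of length $n$ is realized on an interval, possibly empty, whose endpoints are maxima and minima of linear functions of the steps.

Let $\PP$ be a $\Lambda_0$-invariant law of steps. By Proposition \ref{prop:hopf}, the recurrence in question holds almost surely if and only if $\int h_n\,d\PP\to1$. Equivalently, $\PP$ lies in each of the weakly open sets
$$\mathcal U_k=\Big\{\PP:~\int h_n\,d\PP>1-\tfrac1k\text{ for some } n\Big\}.$$
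In each statement, the parameters form a Baire space and the law depends continuously on them. So it suffices to show that the parameters whose law lies in $\mathcal U_k$ are dense.

For (1), approximate the three measures by measures that are not point masses and are carried by the points of $\epsilon\ZZ$ in the interiors of the intervals. Then shift the second and third by a small $t$ and $-t$ provided by Theorem \ref{thm:main}(2).

For (2), approximate the profiles uniformly by nonconstant step functions whose values lie in $\epsilon\ZZ$ and in the interiors of the intervals. The frequencies are irrational, so almost surely none of the resulting sequences is periodic. After a small shift provided by Theorem \ref{thm:main}(2), the law lies in $\mathcal U_k$. Now make the profiles continuous by linear interpolation on very short arcs around their jumps. They remain uniformly close to the original profiles, and the law remains in the open set $\mathcal U_k$.

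For (3), approximate the three frequencies by nonzero fractions whose denominators are three distinct large odd primes. If a frequency is $p/q$, approximate its profile by an even function with rational values in $(1,2)$ that is constant on each arc $(\frac mq,\frac{m+1}q)$. For almost every phase, the sequence then has the form $a_i=A_{m+ip}$, where the indices are taken modulo $q$ and $A_l=A_{-1-l}$. It satisfies $a_{i_0+i}=a_{i_0-1-i}$ for all $i$ whenever
$$2m+(2i_0-1)p\equiv-1\pmod q.$$
This congruence determines one residue class $i_0$ modulo $q$. The three primes are distinct, so the three centers of symmetry can be chosen to sum to zero. They then determine a hub about which the surface is symmetric. By Lemma \ref{lem:symmetric}, the law lies in $\mathcal U_k$. Finally, interpolate near the jumps as in (2), keeping the profiles even.
\end{proof}

\end{document}
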